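\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dTV}{\mathrm{d_{TV}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indi}{\mathbf 1}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Limit Laws for the Maximal Dimension of\\ Random Geometric Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

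\begin{abstract}
We find the limit distribution of the dimension of the Vietoris--Rips and \v Cech complexes over a homogeneous Poisson process, that is, of the clique number and the scan statistic, whenever the mean degree is at least logarithmic. In every dimension and for every norm, the law is close in total variation to a discretised Gumbel law with an explicit scale, and the moments are asymptotically those of this law. For the \v Cech complex we also identify the centring. For the Euclidean norm we determine, up to constant factors, how far apart the dimensions of the two complexes are.
\end{abstract}

\section{Introduction}

The random geometric graph of Gilbert \cite{Gilbert} joins two random points whenever they are close to each other; the standard reference is \cite{PenroseBook}. Two of its basic extreme values are the clique number and the scan statistic. Their first-order behaviour is known at all densities \cite{PenroseBook,MM11}. When the mean degree is sublogarithmic, they are concentrated on two consecutive integers, by work of Penrose \cite{P02} and M\"uller \cite{M08}. For larger degrees, McDiarmid and M\"uller \cite{MM11} point out that the distribution of the clique number is not known.

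Nagy \cite{Nagy} studied these quantities as dimensions of random simplicial complexes over a Poisson process. The main theorem of \cite{Nagy} gives two-point concentration for sublogarithmic degrees, and a law of large numbers with first-order moment asymptotics for larger ones. That paper also has a Gumbel limit theorem on the line, and suggests that one should hold in $\R^d$ for the $l_\infty$ norm. Here we replace the law of large numbers by a limit distribution in its whole range, for both complexes and all norms.

The model is as follows. Fix $d\ge1$, a norm $\|\cdot\|$ on $\R^d$ and a convex body $W$ of volume one. Let $\eta_t$ be a homogeneous Poisson process on $W$ with intensity $t$, let $r_t\to0$ as $t\to\infty$, and put $\rho_t=tr_t^d$. Write $B=\{y:\|y\|\le 1/2\}$ and let $v$ be its volume. The faces of the \emph{Vietoris--Rips complex} are the subsets of $\eta_t$ of diameter at most $r_t$. The faces of the \emph{\v Cech complex} are the subsets contained in a translate of $r_tB$. We denote the dimensions of these complexes by $D_t^\cV$ and $D_t^\cC$, and write $D_t$ for either. Thus $D_t^\cV+1$ is the clique number and $D_t^\cC+1$ is the scan statistic.

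Let $H(s)=1+s\ln s-s$, and define
\[
\mu_t=v\rho_t,\qquad L_t=\ln(t/\rho_t),\qquad m_t=\beta_t\mu_t,\qquad b_t=\frac1{\ln\beta_t},
\]
where $\beta_t>1$ solves $\mu_tH(\beta_t)=L_t$. Let $G$ be a standard Gumbel variable, $\PP(G\le s)=\exp(-e^{-s})$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume that $\liminf\rho_t/\ln t>0$. For each of the two complexes there are real numbers $a_t$ such that
\begin{equation}\label{eq:main}
\dTV\big(D_t,\lfloor a_t+b_tG\rfloor\big)\to0\quad\text{as }t\to\infty .
\end{equation}
For every $p\in\N$, the $p$-th moments of $(D_t-a_t)/b_t$ and $(\lfloor a_t+b_tG\rfloor-a_t)/b_t$ differ by $o(1)$. In particular:
\begin{enumerate}[label=\roman*)]
\item If $\rho_t/\ln t\to\lambda\in(0,\infty)$ and $\beta_*>1$ solves $H(\beta_*)=1/(v\lambda)$, then
\[\sup_{k\in\Z}\big|\PP(D_t<k)-\exp(-\beta_*^{\,a_t-k})\big|\to0.\]
\item If $\rho_t/\ln t\to\infty$, then
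\[\sqrt{\frac{2L_t}{\mu_t}}\,(D_t-\EE D_t)\to G-\EE G\ \text{ in distribution},\qquad \VV D_t\sim\frac{\pi^2}{12}\cdot\frac{\mu_t}{L_t}.\]
\end{enumerate}
If $t\in\N$ and $\eta_t$ is replaced by $t$ independent uniform points in $W$, then \eqref{eq:main} holds in the Kolmogorov distance, with the same $a_t$.
\end{theorem}

No condition is placed on how slowly $r_t$ tends to zero. If $\rho_t=o(\ln t)$, then $b_t\to0$, and \eqref{eq:main} is a restatement of two-point concentration. So \eqref{eq:main} also describes the sparse regimes of \cite[Theorem~1.1]{Nagy}, and Theorem~\ref{thm:main} shows that two-point concentration does not extend beyond them.

For the \v Cech complex we can compute the centring.

\begin{theorem}\label{thm:cech}
Assume that $\rho_t/\ln t$ has a limit in $(0,\infty]$, so that $\beta_t\to\beta_*\in[1,\infty)$. Then Theorem~\ref{thm:main} holds for $D_t^\cC$ with
\begin{equation}\label{eq:centre}
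a_t^\cC=m_t-1+b_t\ln\left[\frac{\cH(\beta_*)}{\sqrt{2\pi}}\left(\frac{(m_t-\mu_t)^2}{m_t}\right)^{d-1/2}\right],
\end{equation}
where $\cH(\beta_*)\in(0,\infty)$ is the Pickands-type constant \eqref{eq:H}. For the $l_\infty$ norm, where the two complexes coincide, $\cH(\beta_*)=1$ for all $\beta_*$ and $d$.
\end{theorem}

This confirms the limit theorem suggested in \cite{Nagy}. When $\rho_t/\ln t\to\infty$ we have $m_t=\mu_t+\sqrt{2\mu_tL_t}+(1/3+o(1))L_t$. For $d=1$, \eqref{eq:centre} therefore agrees with the centring of \cite[Theorem~1.3]{Nagy} up to $o(b_t)$ exactly when $\rho_t/L_t^3\to\infty$. That condition is used in the proof in \cite{Nagy}, and without it the centring given there has to be corrected.

Our last result locates the Euclidean clique number.

\begin{theorem}\label{thm:gap}
Let $d\geq2$, let the norm be Euclidean, and assume that $t^\alpha\rho_t\to\infty$ for every $\alpha>0$. Put
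\[
g_t=\min\{1,b_t\}\cdot\begin{cases}m_t^{1/3}\ln(2+b_t),& d=2,\\ m_t^{(d-1)/(d+1)},& d\ge3.\end{cases}
\]
There are $c,C>0$, depending only on $d$, such that
$\PP\big(cg_t-1\le D_t^\cV-D_t^\cC\le Cg_t+1\big)\to1$.
\end{theorem}

For example, let $\rho_t/\ln t\to\infty$. For $d\ge3$ we get $D^\cV_t=m_t+\Theta(\rho_t^{(d-1)/(d+1)})$ with high probability, and the gap is much larger than $b_t$. For $d=2$ the gap has order $\rho_t^{1/3}\ln(\rho_t/L_t)$. Comparing this with $b_t$ shows that \eqref{eq:centre} is a valid centring for $D_t^\cV$ in the plane if and only if $\rho_t/((\ln t)^3(\ln\ln t)^6)\to\infty$. In the other cases we have no closed formula for the Vietoris--Rips centring, and we do not prove that the gap has a leading constant.

The closest earlier results concern scan statistics. Loader \cite{Loader} and Alm \cite{Alm} gave tail approximations for rectangular windows. Chan \cite{Chan} obtained exact tail asymptotics for piecewise smooth windows at a fixed multiple of the mean, and noted the resulting Poisson approximation. The case $\beta_*>1$ of Theorem~\ref{thm:cech} is a version of that result. For wide windows there are related Gumbel limits for kernel density estimators, going back to Rosenblatt \cite{Rosenblatt}. For the maximum degree, Gumbel and discrete Gumbel limits are known when the mean degree is at least logarithmic and $o((\ln t)^d)$, see M\"uller \cite{M08} and Otsuka \cite{Otsuka}.

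All of these maximise over translates of one set, whereas the clique number is a maximum over an infinite-dimensional family of shapes. Our proof avoids computing its tail. Every near-optimal shape is close to a ball, so locally the clique number is a Poisson count in a smaller ball plus an independent boundary term. That term may have a large mean, but it fluctuates little, and the Poisson count alone determines the ratio of consecutive tail probabilities.

Section~\ref{sec:prelim} collects notation and tools. Theorems~\ref{thm:main}, \ref{thm:cech} and~\ref{thm:gap} are proved in Sections~\ref{sec:law}, \ref{sec:cech} and~\ref{sec:gap}, respectively.

\section{Preliminaries}\label{sec:prelim}

We rescale by $1/r_t$ and mostly drop the index $t$. So $\eta$ is a Poisson process of intensity $\rho$ on all of $\R^d$, the distance parameter is $1$, and $\omega=D_t+1$ is the largest cardinality of a face in the window $W_t=r_t^{-1}W$, which has volume $e^L\to\infty$. We write $|A|$ for the volume of a set and $|u|$ for the Euclidean length of a vector. The symbols $\lesssim,\gtrsim,\asymp$ denote inequalities up to constants that do not depend on $t$, and $c,C$ are such constants. All estimates are for large $t$, and ``whp'' means with probability tending to one.

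Put $\theta=\ln\beta=1/b$, $x=m-\mu$, $\sigma=x^2/m$ and $\phi(s)=e^s-1-s$. Then
\begin{equation}\label{eq:L}
L=\theta m-x=\theta x-\mu\phi(\theta).
\end{equation}
If $\liminf\rho/\ln t>0$, then $\beta$ is bounded, and hence
\begin{equation}\label{eq:orders}
x\asymp\theta\mu\asymp\sqrt{\mu L},\qquad \theta x\asymp\theta^2\mu\asymp\sigma\asymp L.
\end{equation}

For integers $j>\lambda$ with $(j-\lambda)^2/j\to\infty$ we have
\begin{equation}\label{eq:Po}
\PP(\Po(\lambda)=j)\sim\frac{e^{-\lambda H(j/\lambda)}}{\sqrt{2\pi j}},\qquad
\frac{\PP(\Po(\lambda)=j)}{\PP(\Po(\lambda)\ge j)}\sim1-\frac\lambda j .
\end{equation}
The first relation is Stirling's formula and needs only $j\to\infty$. For the second, the reciprocal of the ratio lies between $\sum_{0\le i\le\sqrt j}(\lambda/(j+\sqrt j))^i$ and $\sum_{i\ge0}(\lambda/j)^i$.

For a bounded Borel set $A$, let $\PP_A$ be the law under which $\eta$ is Poisson with intensity $\beta\rho$ on $A$ and $\rho$ elsewhere. Then
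\begin{equation}\label{eq:tilt}
\frac{\mathrm d\PP_A}{\mathrm d\PP}=\exp\big(\theta\eta(A)-x|A|/v\big).
\end{equation}

For a functional $F$ of a Poisson process with finite intensity measure $\nu$, let $\Delta_yF=F(\eta+\delta_y)-F(\eta)$. The Poincar\'e inequality and the Mecke formula \cite{LP} give
\begin{equation}\label{eq:Poincare}
\VV F\le\EE\int(\Delta_yF)^2\,\nu(\mathrm dy)=\EE\sum_{y\in\eta}\big(F(\eta)-F(\eta-\delta_y)\big)^2 .
\end{equation}
We also use the following consequence of an inequality of Wu \cite{Wu}.

\begin{lemma}\label{lem:conc}
If $|\Delta_yF|\le f(y)$ for a bounded deterministic function $f$, then $\ln\EE e^{s(F-\EE F)}\le\int\phi(|s|f)\dd\nu$ for all $s\in\R$.
\end{lemma}
\begin{proof}
Wu's inequality states that $\EE[Fe^F]-\EE e^F\ln\EE e^F\le\EE[e^F\int\phi_1(\Delta_yF)\,\nu(\mathrm dy)]$, where $\phi_1(u)=ue^u-e^u+1$. We may assume $s>0$. Since $\phi_1(u)\le\phi_1(u')$ for $|u|\le u'$, the derivative of $s^{-1}\ln\EE e^{sF}$ is at most $s^{-2}\int\phi_1(sf)\dd\nu$. This is the derivative of $s^{-1}\int\phi(sf)\dd\nu$. Integrate from $0$.
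\end{proof}

Lastly, we recall the process form of the Chen--Stein method.

\begin{lemma}[{\cite[Theorem~2]{AGG}}]\label{lem:AGG}
Let $(\xi_i)$ be countably many indicators with summable means. Suppose that each index $i$ has a neighbourhood $\mathcal N_i\ni i$ such that $\xi_i$ is independent of $(\xi_j)_{j\notin\mathcal N_i}$. Then the total variation distance between $(\xi_i)$ and a family of independent Poisson variables with the same means is at most
\[4\sum_i\sum_{j\in\mathcal N_i}\EE\xi_i\,\EE\xi_j+4\sum_i\sum_{j\in\mathcal N_i\setminus\{i\}}\EE[\xi_i\xi_j].\]
\end{lemma}

\section{Proof of the limit law}\label{sec:law}

In this section $\beta$ is bounded, so \eqref{eq:orders} applies.

\subsection{Localisation}

Let $\delta=\delta_t\to0$ with $\delta\ge L^{-1/10}$; its speed is fixed in Lemma~\ref{lem:loc}. Put $\eps=\delta^3$. Choose $c_0>0$ with $[0,c_0]^d\subset\frac12B$. The \emph{sites} are the points $z$ of $\Gamma=c_0\eps\Z^d$, with cells $\square_z=z+[0,c_0\eps]^d$. For the Vietoris--Rips complex, let $Y_z$ be the largest cardinality of a subset of $\eta\cap(z+(1+\eps)B)$ of diameter at most $1$. For the \v Cech complex, let $Y_z=\max_{y\in\square_z}\eta(y+B)$.

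Each point of $(1-\eps)B$ is within distance $1$ of each point of $(1+\eps)B$. Hence in both cases $Y_z\ge\eta(z+B)$ and
\begin{equation}\label{eq:split}
Y_z=\eta(z+(1-\eps)B)+F_z,
\end{equation}
where $F_z$ depends only on the points in $z+((1+\eps)B\setminus(1-\eps)B)$, and adding a point increases it by $0$ or $1$. Put
\[\Gamma^-=\{z\in\Gamma:z+4B\subset W_t\},\quad\Gamma^+=\{z\in\Gamma:(z+4B)\cap W_t\ne\emptyset\},\quad n=\#\Gamma^-\sim e^L/|\square_0|.\]

\begin{lemma}\label{lem:loc}
If $\delta\to0$ slowly enough, then $\max_{\Gamma^-}Y_z\le\omega\le\max_{\Gamma^+}Y_z$ with probability $1-O(e^{-\sqrt L})$.
\end{lemma}
\begin{proof}
Only the upper bound for the Vietoris--Rips complex can fail. First let $\eps$ be fixed. A compact convex set $K$ of diameter at most $1$ satisfies $\frac12(K-K)\subset B$. By the Brunn--Minkowski inequality and its equality case \cite{Schneider}, either $|K|<v$ or $K$ is a translate of $B$. So $K$ has a neighbourhood that has volume less than $v$ or lies in a translate of $(1+\eps/2)B$.

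The sets $K$ that meet a given unit cube form a compact family in the Hausdorff metric. Hence there are $\gamma(\eps)>0$ and a list of at most $C(\eps)e^L$ sets of volume at most $(1-\gamma(\eps))v$ with the following property: every face in $W_t$ lies in a listed set or in $z+(1+\eps)B$ for some $z\in\Gamma^+$.

Let $k_-=m-bL^{3/4}$. By Markov's inequality for $e^{\theta\eta(\cdot)}$ and \eqref{eq:L}, the probability that some listed set contains at least $k_-$ points is at most $C(\eps)\exp(L^{3/4}-\gamma(\eps)x)$. Since $x\gtrsim L$, this is at most $e^{-\sqrt L}$ if $\delta\to0$ slowly enough. On the other hand, $W_t$ contains $\gtrsim e^L$ disjoint translates of $B$. By \eqref{eq:Po}, each contains at least $k_-$ points with probability $\exp(-L+(1+o(1))L^{3/4})$. Thus $\PP(\omega<k_-)\le e^{-\sqrt L}$.
\end{proof}

Let $M=\EE Y_0$, so that $\mu\le M\le(1+\eps)^d\mu$. We do not need a better estimate of $M$. We work with levels in
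\[I=\{k\in\Z:|k-M-x|\le\delta^2x\}.\]

\begin{lemma}\label{lem:tails}
Uniformly in $k\in I$ and in sites $z$ with $\|z\|\ge\delta$,
\begin{align}
\PP(Y_0\ge k)&=\exp\big(-L-\theta(k-M-x)+O(\eps L)\big),\label{eq:one}\\
\PP(Y_0\ge k,\,Y_z\ge k)&\le\exp(-L-c\delta L).\label{eq:two}
\end{align}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:conc} gives $\ln\EE e^{\theta(Y_0-M)}\le(1+\eps)^d\mu\phi(\theta)$. Markov's inequality and \eqref{eq:L} yield the upper bound in \eqref{eq:one}.

Let $\mu_0=(1-\eps)^d\mu$. The two terms in \eqref{eq:split} are independent, and $\VV F_0\lesssim\eps\mu$ by \eqref{eq:Poincare}. So Chebyshev's inequality gives $\PP(Y_0\ge k)\ge\frac12\PP(\Po(\mu_0)\ge j)$, where $j=\lceil\mu_0+k-M+\sqrt\mu\rceil$. Here $j/\mu_0=\beta+(k-M-x)/\mu+O(\eps\theta)$. As $H'(\beta)=\theta$, Taylor's formula gives
\[\mu_0H(j/\mu_0)=L+\theta(k-M-x)+O(\eps L).\]
The lower bound in \eqref{eq:one} now follows from \eqref{eq:Po}.

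For \eqref{eq:two}, let $A$ be the symmetric difference of $(1+\eps)B$ and $z+(1+\eps)B$, so that $|A|\gtrsim\delta$. Apply Lemma~\ref{lem:conc} to $(Y_0+Y_z)/2$. Since $\phi(\theta)-2\phi(\theta/2)=(e^{\theta/2}-1)^2$,
\[\ln\EE e^{\theta((Y_0+Y_z)/2-M)}\le(1+\eps)^d\mu\phi(\theta)-\tfrac12\rho|A|(e^{\theta/2}-1)^2.\]
The subtracted term is $\gtrsim\delta L$, while $\theta|k-M-x|\lesssim\delta^2L$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Peaks}

Order the sites by the values $Y_z$, breaking ties lexicographically. Call $z$ a \emph{peak} of height $Y_z$ if it is the largest of the sites $z'$ with $\|z'-z\|<\delta$. Let $\cP$ be the event that $0$ is a peak, and put
\[\Lambda_k=n\,\PP(\cP,\,Y_0\ge k),\qquad\lambda_k=n\,\PP(\cP,\,Y_0=k).\]

\begin{lemma}\label{lem:ratio}
Uniformly in $k\in I$,
\[\ln\Lambda_k=-\theta(k-M-x)+O(\eps L)\qquad\text{and}\qquad\lambda_k/\Lambda_k\sim x/m=1-e^{-\theta}.\]
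\end{lemma}
\begin{proof}
Suppose that $Y_0\ge k$ and that $Y_z<k$ whenever $\delta\le\|z\|<2\delta$. Then the largest site of norm less than $2\delta$ has norm less than $\delta$, and is a peak of height at least $k$. By \eqref{eq:two} and stationarity,
\[\PP(\cP,Y_0\ge k)\le\PP(Y_0\ge k)\lesssim\eps^{-d}\big(\PP(\cP,Y_0\ge k)+e^{-L-c\delta L}\big).\]
Together with \eqref{eq:one}, this proves the first assertion.

Let $N=\eta((1-3\delta)B)$ and $F=Y_0-N$. If $\|z\|<\delta$, then $(1-3\delta)B\subset z+(1-\eps)B$. By \eqref{eq:split}, $Y_z-N$ then depends only on the points outside $(1-3\delta)B$. Hence $N$ is independent of the pair $(F,\indi_\cP)$.

Fix $\zeta\in(0,1/4)$ and let $\mathcal E=\{|F-\EE F|>\zeta x\}$. The variable $F$ depends only on a shell of intensity mass $O(\delta\mu)$. Lemma~\ref{lem:conc} with $s=\pm3\theta/\zeta$, and $\theta x\ge L$, give
\[\PP(\mathcal E)\le2\exp\big(-3\theta x+C\delta\mu\phi(3\theta/\zeta)\big)\le e^{-2L}.\]
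Outside $\mathcal E$ we have $|k-F-\EE N-x|\le2\zeta x$, so by \eqref{eq:Po}
\[\PP(N=k-F\mid F)=(1+O(\zeta))\,\frac xm\,\PP(N\ge k-F\mid F).\]
Integrate this over $\cP\setminus\mathcal E$. The event $\mathcal E$ contributes at most $e^{-2L}$ to $\PP(\cP,Y_0\ge k)$. It contributes at most $e^{-2L}\max_j\PP(N=j)\lesssim e^{-2L}x/m$ to $\PP(\cP,Y_0=k)$. Both contributions are negligible, because $\PP(\cP,Y_0\ge k)=e^{-L+o(L)}$. As $\zeta$ is arbitrary, the second assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Total variation.} Let $k_0=\min I$ and $k_1=\max I$. Apply Lemma~\ref{lem:AGG} to the indicators that $z$ is a peak of height $k$, for $z\in\Gamma^-$ and $k\ge k_0$. Two indices are neighbours if their sites are within distance $3$. Distinct peaks are at least $\delta$ apart, so by Lemma~\ref{lem:tails} the error is at most
\[Cn\eps^{-d}\big(\PP(Y_0\ge k_0)^2+e^{-L-c\delta L}\big)\le e^{-\sqrt L}.\]
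Only $O(ne^{-L/d})$ sites lie within distance $3$ of $\partial W_t$. By \eqref{eq:one}, with probability $1-O(e^{-cL})$ none of them has $Y_z\ge k_0$. In that case the largest site of $\Gamma^+$ is a peak in $\Gamma^-$, provided that its value is at least $k_0$. By Lemma~\ref{lem:ratio}, $\Lambda_{k_0}\ge e^{c\delta^2L}$ and $\Lambda_{k_1}\le e^{-c\delta^2L}$.

Let $T\ge k_0-1$ be an integer random variable with $\PP(T<k)=e^{-\Lambda_k}$ for $k\ge k_0$. These estimates and Lemma~\ref{lem:loc} show that
\begin{equation}\label{eq:T}
\dTV(\omega,T)+\PP(T\notin I)\lesssim e^{-\sqrt L},
\end{equation}
and also that
\begin{equation}\label{eq:interior}
\max_{\Gamma^-}Y_z=\omega=\max_{\Gamma^+}Y_z\quad\text{whp}.
\end{equation}

Let $k_*$ be the largest $k\in I$ with $\Lambda_k\ge1$. Define $a_t=k_*-1+b\ln\Lambda_{k_*}$ and $u_k=\theta(k-1-a_t)$. Since $\theta$ is bounded, Lemma~\ref{lem:ratio} gives $\ln(\Lambda_k/\Lambda_{k+1})\sim\theta$ uniformly on $I$. Therefore
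\begin{equation}\label{eq:Lambda}
\ln\Lambda_k=-u_k+o(1+|u_k|)\quad\text{uniformly in }k\in I.
\end{equation}
We have $\PP(T=k)=e^{-\Lambda_{k+1}}(1-e^{-\lambda_k})$. The same formula gives $\PP(\lfloor a_t+bG\rfloor+1=k)$ if we replace $\Lambda_{k+1}$ by $e^{-u_{k+1}}$ and $\lambda_k$ by $(1-e^{-\theta})e^{-u_k}$. So the ratio of the two probabilities tends to $1$, uniformly for bounded $u_k$. With \eqref{eq:T} this proves \eqref{eq:main}.

\emph{Moments.} Let $Z=\theta(D_t-a_t)$. By \eqref{eq:main} it suffices to show that every moment of $Z$ is bounded. From \eqref{eq:T} and \eqref{eq:Lambda},
\begin{equation}\label{eq:Ztail}
\PP(|Z|\ge u)\lesssim e^{-u/2}+e^{-\sqrt L}\qquad(u\ge0).
\end{equation}
Deleting a point changes $\omega$ only if the point lies in every largest face, and then $\omega$ drops by one. Hence \eqref{eq:Poincare} gives $\VV f(\omega)\le\EE[\omega(f(\omega)-f(\omega-1))^2]$ for every polynomial $f$. In particular $\VV\omega\le\EE\omega$. As $Z$ is tight, $a_t\lesssim m$ and $b\lesssim\sqrt m$, Chebyshev's inequality yields $\EE\omega\lesssim m$ and $|\EE\omega-a_t|\lesssim\sqrt m$. For $\bar\omega=\omega-\EE\omega$, the choice $f(\omega)=\bar\omega^p$ gives
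\[\EE\bar\omega^{2p}\le\EE\bar\omega^2\,\EE\bar\omega^{2p-2}+C_p\,\EE\big[(m+|\bar\omega|)(1+|\bar\omega|)^{2p-2}\big].\]
The term of degree $2p-1$ can be absorbed into the left side by Young's inequality, and induction gives $\EE\bar\omega^{2p}\lesssim m^p$. Thus $\EE Z^{2p}\lesssim L^p$, and so $\EE[|Z|^p;|Z|>L]\lesssim1$. By \eqref{eq:Ztail}, also $\EE[|Z|^p;|Z|\le L]\lesssim1$.

Statement i) follows from $\beta\to\beta_*$. Statement ii) follows from $b\sim\sqrt{\mu/(2L)}\to\infty$ and $\VV G=\pi^2/6$.

\emph{The binomial process.} Take an infinite sequence of independent uniform points in $W_t$, and let $\omega_j$ be the size of the largest face among the first $j$. Then $\omega$ has the law of $\omega_{N'}$ for an independent $N'\sim\Po(t)$. Deleting a random point shows that $\EE\omega_j\ge\frac j{j+1}\EE\omega_{j+1}$. So $\EE\omega_j/j$ is nonincreasing, and $\EE(\omega_{j+1}-\omega_j)\le\EE\omega_{j+1}/(j+1)$. Since $\PP(N'\ge t)\,\EE\omega_t\le\EE\omega\lesssim m$, these nonnegative increments have mean $O(m/t)$ for $j\ge t/2$. Therefore $\theta|\omega_{N'}-\omega_t|$ is in probability of order at most $\theta m/\sqrt t\asymp\sqrt{Le^{-L}}\to0$. Both variables are integers, and the atoms of $\lfloor a_t+bG\rfloor$ have mass at most $\theta$. The claim follows from \eqref{eq:main}.\hfill$\square$

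\section{Proof of the explicit centring}\label{sec:cech}

We keep the notation of Section~\ref{sec:law} for the \v Cech complex, and write $S(y)=\eta(y+B)$. We use the likelihood ratio identity of Siegmund and Yakir \cite{SY}. It leads to a constant of the form that Dieker and Yakir \cite{DY} found for Pickands' constants:
\begin{equation}\label{eq:H}
\cH(\beta_*)=\EE\,\frac{\sup_{u\in\R^d}e^{X(u)}}{\int_{\R^d}e^{X(u)}\dd u}.
\end{equation}
The field $X$ is defined as follows. Let $V(u)=\lim_{s\downarrow0}|(B+su)\setminus B|/(sv)$; this is $|u|/v$ times the $(d-1)$-volume of the projection of $B$ onto $u^\perp$. If $\beta_*=1$, then $X$ is the continuous Gaussian field with
\[X(0)=0,\qquad\EE X(u)=-V(u),\qquad\VV(X(u)-X(u'))=2V(u-u').\]
If $\beta_*>1$, let $\varpi$ be the law of the radial projection to $\partial B$ of a uniform point of $B$. Let $w(y)$ be the gradient of $2\|\cdot\|$ at $y$, which exists $\varpi$-almost everywhere. Take a Poisson process $\{(y_i,s_i)\}$ on $\partial B\times\R$ with intensity $d\beta_*(\beta_*-1)^{-2}\beta_*^{\indi\{s\le0\}}\varpi(\mathrm dy)\dd s$, and put
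\[X(u)=\ln\beta_*\sum_i\big(\indi\{s_i\le\langle w(y_i),u\rangle\}-\indi\{s_i\le0\}\big).\]
Up to scaling, this is the local field of \cite{Chan}.

Let $X_t(u)=\theta(S(u/\sigma)-S(0))$, and write $\osc_Q$ for the supremum minus the infimum over $Q$.

\begin{lemma}\label{lem:field}
For each $p>0$, uniformly over cubes $Q\subset\{\|u\|\le\sigma\}$ with side length in $[1,2]$,
\begin{equation}\label{eq:field}
\EE_B\,e^{p\osc_QX_t}\lesssim1,\qquad\EE_B\sup_Qe^{X_t/4}\lesssim e^{-c\dist(0,Q)}.
\end{equation}
For every fixed cube $Q$ of any size, the pair $(\sup_Qe^{X_t},\int_Qe^{X_t})$ converges in distribution under $\PP_B$ to $(\sup_Qe^X,\int_Qe^X)$.
\end{lemma}
\begin{proof}
The increment $X_t(u)-X_t(u')$ has mean $O(|u-u'|)$. It is $\theta$ times a difference of independent Poisson variables with means $O(|u-u'|/\theta^2)$. Its $L^{4d}$ norm is therefore $O(|u-u'|^{1/2})$ when $\theta^2\lesssim|u-u'|\lesssim1$.

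Subdivide $Q$ dyadically until the side length is of order $\theta^2$. In generation $j$, the largest increment between neighbouring vertices has mean $O(2^{j/4}2^{-j/2})$. On each of the $O(\theta^{-2d})$ smallest cubes, the oscillation is at most $\theta$ times a Poisson variable of bounded mean. Using $L^{4d}$ norms again, the largest of these oscillations has mean $O(\theta^{1/2})$. Summing over generations,
\begin{equation}\label{eq:modulus}
\EE_B\sup\{|X_t(u)-X_t(u')|:u,u'\in Q,\ |u-u'|\le s\}\lesssim s^{1/4}+\theta^{1/2}.
\end{equation}
Adding a point changes $\osc_QX_t$ by at most $\theta$, and only if the point lies in a set of intensity mass $O(\theta^{-2})$. So Lemma~\ref{lem:conc} gives the first bound in \eqref{eq:field}. The second follows from the first, the Cauchy--Schwarz inequality and
\[\EE_Be^{X_t(u)/2}=\exp\big(-\rho(\sqrt\beta-1)^2\,|(B+u/\sigma)\setminus B|\big)\le e^{-c|u|}.\]

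If $\beta_*=1$, then $\theta\to0$ and $\theta^2\mu\sim\theta x\sim\sigma$. The finite-dimensional distributions of $X_t$ converge to those of $X$ by the central limit theorem, and \eqref{eq:modulus} gives convergence in distribution in the uniform norm on cubes.

If $\beta_*>1$, write the points of $\eta$ as $(1+s/\sigma)y$ with $y\in\partial B$. Only those with $|s|\le C_Q$ affect $X_t$ on $Q$. Since $\mu/\sigma=\beta/(\beta-1)^2$, the process of these pairs $(y,s)$ converges in total variation to the corresponding finite part of $\{(y_i,s_i)\}$. For almost every $y$, the point lies in $u/\sigma+B$ if and only if $s\le\langle w(y),u\rangle+o(1)$, with an error that is uniform in $u\in Q$. This gives convergence of the integral.

For the supremum, fix the $y_i$ and a choice of signs. The vectors $(s_i)$ for which the system $\pm(\langle w(y_i),u\rangle-s_i)\ge0$ has a solution in $Q$ form a convex set, whose boundary is null. So almost surely every solvable system of this kind is strictly solvable. The sign patterns realised on $Q$ are then unaffected by the $o(1)$ errors.
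\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cech}]
Let $U=\bigcup_{\|z\|<\delta}\square_z$ and
\[R=\frac{\max_Ue^{\theta S}}{\sigma^d\int_Ue^{\theta S(y)}\dd y}.\]
For $y\in U$, the law of $R$ under $\PP_{y+B}$ is that of $\sup e^{X_t}/\int e^{X_t}$ under $\PP_B$, with both taken over $\sigma(U-y)$. Since $\sigma\eps\to\infty$, this set can be tiled by cubes with side length in $[1,2]$. If the supremum is attained in the tile $Q$, then $\sup_QX_t\ge0$ and the ratio is at most $e^{\osc_QX_t}$. Summing over tiles and using \eqref{eq:field} and Cauchy--Schwarz, we get for all $s\ge0$
\begin{equation}\label{eq:R}
\EE_{y+B}\big[(1+R)^2;\ S|_U\text{ has a maximiser at distance at least }s/\sigma\text{ from }y\big]\lesssim e^{-cs}.
\end{equation}
By \eqref{eq:field}, the sum of $\sup_Qe^{X_t}$ over the tiles at distance at least $s$ from $0$ has a moment of order $1/4$ that is $O(e^{-cs})$. The same holds for $X$, by Lemma~\ref{lem:field} and Fatou's lemma. Hence $\theta(\max_US-S(y))$ is tight under $\PP_{y+B}$. Also, if $\sigma\dist(y,\partial U)\to\infty$, then $R$ converges in distribution to the ratio in \eqref{eq:H}, which is almost surely positive. By \eqref{eq:R}, $R$ is uniformly integrable, and $0<\cH(\beta_*)<\infty$.

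Let $k=m+O(b\ln L)$ be an integer. On $\cP$ we have $Y_0=\max_US$, so \eqref{eq:tilt} gives
\begin{equation}\label{eq:SY}
\PP(\cP,Y_0=k)=\sigma^de^{x-\theta k}\int_U\EE_{y+B}\big[R;\ \cP,\ \max\nolimits_US=k\big]\dd y .
\end{equation}
As before, let $N=\eta((1-3\delta)B)$, and put $F'=\max_US-N$. Under $\PP_{y+B}$, the variable $N$ is Poisson with mean $m'=(1-3\delta)^dm$ and is independent of $(F',R,\indi_\cP)$. The variable $S(y)-N$ is Poisson with mean $m-m'=o(m)$, and $b\ln L=o(\sqrt m)$. Hence $k-F'=m'+o(\sqrt m)$ in probability. By Stirling's formula, $\sqrt{2\pi m}\,\PP_{y+B}(N=k-F'\mid F')$ is bounded and tends to $1$ in probability.

The event $\cP$ implies that $S|_U$ has a maximiser in $\square_0$, and it holds if all maximisers lie in the interior of $\square_0$. By \eqref{eq:R}, the integrand in \eqref{eq:SY}, multiplied by $\sqrt{2\pi m}$, is thus $O(e^{-c\sigma\dist(y,\square_0)})$. It tends to $\cH(\beta_*)$ if $y\in\square_0$ and $\sigma\dist(y,\partial\square_0)\to\infty$. Since $\sigma\eps\to\infty$ and $n|\square_0|\sim e^L$,
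\begin{equation}\label{eq:lambda}
\lambda_k\sim\frac{\cH(\beta_*)\,\sigma^d}{\sqrt{2\pi m}}\,e^{-\theta(k-m)}.
\end{equation}

Next we check that $k\in I$. By \eqref{eq:tilt} and \eqref{eq:R}, $\EE e^{\theta Y_0}\le\sigma^de^x\int_U\EE_{y+B}R\dd y\lesssim\sigma^de^x$. So $\PP(Y_0\ge j)\lesssim\sigma^de^{-L-\theta(j-m)}$ for all $j$. Comparison with \eqref{eq:one} gives $0\le M-\mu\lesssim\eps x$, and hence $k\in I$. Lemma~\ref{lem:ratio} and \eqref{eq:lambda} now yield
\[\Lambda_k\sim\frac mx\lambda_k\sim\frac{\cH(\beta_*)}{\sqrt{2\pi}}\,\sigma^{d-1/2}e^{-\theta(k-m)}=e^{-\theta(k-1-a_t^\cC)}.\]
Taking $k=\lceil a^\cC_t\rceil$ in \eqref{eq:Lambda} shows that $a_t-a_t^\cC=o(b)$. Such a shift changes the law of $a_t+bG$ by $o(1)$ in total variation, so \eqref{eq:centre} is a valid centring.

For the $l_\infty$ norm, $X(u)$ is a sum of $d$ independent copies of the one-dimensional field, evaluated at the coordinates of $u$. So it remains to show that $\cH(\beta_*)=1$ for $d=1$. The first step of the proof of Lemma~\ref{lem:ratio}, \eqref{eq:two} and Bonferroni's inequality show that $\PP(\max_{[0,1]}S\ge k)$ is asymptotic to the expected number of peaks of height at least $k$ in $[0,1]$. This number is asymptotic to $e^{-L}\Lambda_k\sim\cH(\beta_*)\,x\,\PP(\Po(\mu)=k)$. On the other hand, the Poisson form of Naus's formula (\cite{Naus}, \cite[Lemma~5.1]{Nagy}) reads
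\[\PP\big(\max\nolimits_{[0,1]}S\ge k\big)=1-\PP(\Po(\mu)<k)^2+\PP(\Po(\mu)=k)\,\EE(k-1-\Po(\mu))^+ .\]
By \eqref{eq:Po}, the right side is asymptotic to $x\,\PP(\Po(\mu)=k)$.
\end{proof}

\section{The gap between the two complexes}\label{sec:gap}

We now work under the assumptions of Theorem~\ref{thm:gap}. They imply $m\to\infty$. Indeed, if $m$ were bounded along a sequence, then $\theta\ge L/m\gtrsim\ln t$ and $\mu=me^{-\theta}\le t^{-c}$ along it. Put
\[\ell=m^{-1/(d+1)},\qquad q=\ell^{1-d}=m\ell^2.\]
By passing to subsequences we may treat the cases $\theta\ge1$ and $\theta\le1$ separately.

We use two geometric facts. The first is Bronshtein's theorem \cite{Bronshtein}: the convex bodies in a fixed ball have an $s$-net in the Hausdorff metric with $\exp(O(s^{-(d-1)/2}))$ elements. Taking $s=\ell^2$ and enlarging the elements, we obtain a family of $e^{O(q)}$ sets such that each convex subset $K$ of the ball has a member $K^+$ with
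\begin{equation}\label{eq:Bron}
K\subset K^+,\qquad|K^+\setminus K|\lesssim\ell^2.
\end{equation}

The second is a way to improve a ball. Choose a number of order $q$ of unit vectors $u_i$, more than $8\ell$ apart and all within distance $1/4$ of a fixed unit vector. With $u$ ranging over unit vectors, put
\begin{align*}
O_i&=\{su:\ \tfrac12<s\le\tfrac12+\ell^2,\ |u-u_i|\le\ell\},\\
O_i'&=\{-su:\ \tfrac12-\ell^2\le s\le\tfrac12,\ |u-u_i|\le4\ell\}.
\end{align*}
These sets are disjoint and have volume of order $1/m$. The identity $|su+s'u'|^2=(s+s')^2-ss'|u-u'|^2$ shows that each point of $O_i$ is within distance $1$ of each point of $B\setminus O_i'$. Also, $\bigcup_i O_i$ has diameter less than $1$. Let $\Xi$ count the indices with $\eta(O_i)\ge1$ and $\eta(O_i')=0$. Then
\begin{equation}\label{eq:Xi}
\eta\cap2B\ \text{ contains a clique with }\eta(B)+\Xi\text{ points.}
\end{equation}
Under $\PP_B$, the variable $\Xi$ is binomial, with order $q$ trials and success probability of order $1/\beta$.

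\subsection{The case $\theta\ge1$}

Here $g\asymp bq$. Every translate of $B$ that meets $W_t$ lies in one of $O(m^de^L)$ translates of $(1+1/m)B$. By \eqref{eq:Bron} and the isodiametric inequality, every clique in $W_t$ lies in one of $e^{L+O(q)}$ sets of volume at most $v+O(\ell^2)$. Markov's inequality and \eqref{eq:L} give
\[\PP(\omega^\cC\ge k)\lesssim m^de^{-\theta(k-m)},\qquad\PP(\omega^\cV\ge k)\le e^{Cq-\theta(k-m)}.\]
So whp $\omega^\cC\le m+(d+1)b\ln m$ and $\omega^\cV\le m+2Cbq$.

For the lower bounds we use $\gtrsim e^L$ disjoint translates of $2B$ in $W_t$. If $k=\lfloor m-b\ln m\rfloor$, then $e^L\PP(\eta(B)=k)=e^{-\theta(k-m)}\PP(\Po(m)=k)\to\infty$. So $\omega^\cC\ge\lfloor m-b\ln m\rfloor$ whp.

Next let $Y=\eta(B)+\Xi$. Then $\EE e^{\theta Y}=e^x\,\EE_B\beta^\Xi\ge e^{x+2cq}$ for some $c>0$. Let $\widehat\PP$ have density $e^{\theta Y}/\EE e^{\theta Y}$. Under $\widehat\PP$, the count $\eta(B\setminus\bigcup O_i')$ is Poisson with mean $m-O(q)$, and is independent of the remainder $\Xi+\sum\eta(O_i')$. The remainder has mean $O(q)$, because the factor $\beta^\Xi$ only favours empty sets $O'_i$, so that $\widehat\EE\eta(O_i')\le\EE_B\eta(O_i')\lesssim1$. For $k=\lfloor m+cbq\rfloor$, Markov's inequality and Stirling's formula give $\widehat\PP(Y=k)\gtrsim m^{-1/2}e^{-Cq^2/m}=e^{-o(q)}$. Hence
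\[e^L\PP(Y=k)=e^{L-\theta k}\,\EE e^{\theta Y}\,\widehat\PP(Y=k)\ge e^{cq-o(q)}\to\infty,\]
and $\omega^\cV\ge\lfloor m+cbq\rfloor$ whp. Since $\ln m=o(q)$, the four bounds prove the theorem in this case.

\subsection{The upper bound for $\theta\le1$}

From now on $\theta\le1$ and $\tau=\max\{\theta,\ell^{d/2}\}$. As $\theta\gtrsim m^{-1/2}$, we have $g\asymp q\ln(2/\tau)$ for $d=2$, and $g\asymp q$ for $d\ge3$. By \eqref{eq:interior} and Theorem~\ref{thm:cech}, applied along subsequences, whp
\begin{equation}\label{eq:good}
\omega^\cC\ge m\quad\text{and}\quad\omega^\cC=\max_{y+3B\subset W_t}\eta(y+B)=\max_{\dist(y,W_t)\le3/2}\eta(y+B).
\end{equation}

Every set of diameter at most $1$ lies in a convex body of constant width $1$. Let $\mathcal K$ be the family of such bodies whose Steiner point is within distance $\ell$ of the origin. For a function $f$ on the unit sphere, let $\|f\|_2$ be its $L^2$ norm and $\|f\|_{1,2}^2=\int(f^2+|\nabla f|^2)$. We need a stability estimate of the classical type treated in \cite{Groemer}.

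\begin{lemma}\label{lem:stab}
If $K\in\mathcal K$ has radial function $\frac12+f$, then $\|f\|_{1,2}^2\lesssim v-|K|+\ell^2$.
\end{lemma}
\begin{proof}
The support function of $K$ is $\frac12+h$ with $h$ odd. The support functions of $K$ and $-K$ are convex on $\R^d$ and sum to $|\cdot|$, so $\nabla h$ has a bounded Lipschitz constant. Let $\kappa_d=2^dv$. The Alexandrov--Fenchel inequality between the volume and the second intrinsic volume \cite{Groemer,Schneider} states that
\[\Big(\frac{|K|}{\kappa_d}\Big)^{2/d}\le\frac1{d\kappa_d}\int\Big((\tfrac12+h)^2-\frac{|\nabla h|^2}{d-1}\Big)=\frac14-\frac1{d\kappa_d}\int\Big(\frac{|\nabla h|^2}{d-1}-h^2\Big).\]
Expand $h$ in spherical harmonics. The part of degree one is the scalar product with the Steiner point. It is $O(\ell)$ and contributes nothing to the last integral. All other parts have degree at least three, so their Laplace eigenvalues are at least $3(d+1)$. It follows that $\|h\|_{1,2}^2\lesssim v-|K|+\ell^2$.

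The Steiner point is interior and depends continuously on the body. By compactness, every $K\in\mathcal K$ therefore contains a fixed ball about the origin. The boundary point with normal $u$ is $y(u)=(\frac12+h(u))u+\nabla h(u)$. So $u\mapsto u^*=y(u)/|y(u)|$ maps the sphere onto itself with a bounded Lipschitz constant. We have $|f(u^*)|\le|h(u)|+|\nabla h(u)|$. If the Lipschitz function $f$ is differentiable at $u^*$, then
\[\frac{|\nabla f(u^*)|}{\frac12+f(u^*)}=\frac{|\nabla h(u)|}{\frac12+h(u)},\]
because both sides are the tangent of the angle between $u$ and $u^*$. The area formula now gives $\|f\|_{1,2}\lesssim\|h\|_{1,2}$.
\end{proof}

We approximate each $K\in\mathcal K$ by a chain of sets. Let $2^{-J}\le\ell<2^{1-J}$ and $n_j=2^{j(d-1)}$. Let $\Pi_j$ be the orthogonal projection onto the span of the spherical harmonics of degree less than $2^j$, a space of dimension $O(n_j)$. Fix a maximal $\ell2^{-j}$-separated subset of this space. For $0\le j\le J$, choose an element $f_j$ of it with $\|f_j-\Pi_jf\|_2\le\ell2^{-j}$. Put $f_{-1}=0$, $\Pi_{-1}=0$ and
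\[K_j=\{su:\ |u|=1,\ 0\le s\le\min\{\tfrac12+f_j(u),1\}\}\quad(-1\le j\le J),\qquad K_{J+1}=K^+.\]
In particular $K_{-1}=B$. Let $s_j=1+2^j\|f_j-f_{j-1}\|_2/\ell$ for $0\le j\le J$, and $s_{J+1}=1+2^J\|f-f_J\|_2/\ell$. Then
\begin{equation}\label{eq:chain}
|K_j\triangle K_{j-1}|\lesssim\ell2^{-j}s_j,\qquad s_j\le4+e_j,\qquad\sum_{j=0}^{J+1}e_j^2\lesssim1+\frac{v-|K|}{\ell^2},
\end{equation}
where $e_j=2^j\|\Pi_jf-\Pi_{j-1}f\|_2/\ell$ for $j\le J$ and $e_{J+1}=2^J\|f-\Pi_Jf\|_2/\ell$. The last bound comes from Parseval's identity and Lemma~\ref{lem:stab}.

Call $(f_0,\dots,f_j)$ the chain of level $j\le J$, and $(f_0,\dots,f_J,K^+)$ the chain of level $J+1$. Give these the weights $w_j=C_1\sum_{i=0}^jn_is_i$ and $w_{J+1}=w_J+C_1n_J$; the empty chain has weight $w_{-1}=0$. Given $f_{j-1}$, a volume comparison shows that at most $(2s)^{O(n_j)}$ choices of $f_j$ have $s_j\le s$. There are $e^{O(n_J)}$ choices of $K^+$. So for large $C_1$,
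\begin{equation}\label{eq:Kraft}
\sum_{\text{chains of level }j}e^{-w_j}\le1\qquad(-1\le j\le J+1).
\end{equation}

Let $\chi_j=2\cdot2^{(j+1-J)d/2}$, and let $j_0$ be the least $j\ge0$ with $\chi_j\ge2\tau$. Then $j_0\le J$ and $\sum_{j\ge j_0}\tau/\chi_j\le1$. If $j_0\ge1$, then $\tau=\theta\asymp\chi_{j_0}$. Put $A=K_{j_0-1}$, so that $\tau=\theta$ or $A=B$, and define
\[\Phi(K)=\theta\eta(A)+\tau\big(\eta(K^+)-\eta(A)\big).\]

\begin{lemma}\label{lem:chain}
We have $\EE\sup_{K\in\mathcal K}e^{\Phi(K)}\le e^{x+C\tau g}$.
\end{lemma}
\begin{proof}
Fix a chain of level $j_0-1$, and with it $A$. Let $\mathcal K'$ consist of the bodies with this chain. Let $\nu$ be the intensity measure under $\PP_A$, and $\tilde\eta=\eta-\nu$. For $j_0\le j\le J+1$ put
\[Z_j=\sup_{K\in\mathcal K'}\Big(\tilde\eta(K_j)-\tilde\eta(K_{j-1})-C_2\chi_jm|K_j\triangle K_{j-1}|-\frac{w_j}{\chi_j}\Big).\]
The bracket depends only on the chain of level $j$. The $\chi_j$ are bounded, so $\beta\rho\,\phi(\pm\chi_j)\le C_2m\chi_j^2$ for a suitable $C_2$. Then \eqref{eq:Kraft} gives $\EE_Ae^{\chi_jZ_j}\le1$, and H\"older's inequality gives $\EE_A\exp(\tau\sum_jZ_j)\le1$.

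The number $\rho'=x/(\theta v)$ lies in $[\rho,\beta\rho]$, so $\nu(K^+)-\nu(A)\le\rho'(|K^+|-|A|)$. Since $\tau=\theta$ or $A=B$,
\[x|A|/v+\tau\rho'(|K^+|-|A|)=x+\tau\rho'(|K^+|-v).\]
By \eqref{eq:tilt} we conclude that $\EE\sup_{\mathcal K'}e^\Phi\le e^{-w_{j_0-1}}\exp(x+\tau\sup_{\mathcal K}\Psi)$, where
\[\Psi(K)=\rho'(|K^+|-v)+\frac{w_{j_0-1}}\tau+\sum_{j=j_0}^{J+1}\Big(C_2\chi_jm|K_j\triangle K_{j-1}|+\frac{w_j}{\chi_j}\Big).\]
In view of \eqref{eq:Kraft}, it remains to show that $\Psi\le Cg$.

Let $\gamma_j=n_j/(q\chi_{\max\{j,j_0\}})$ for $0\le j\le J+1$. For $j\ge j_0$,
\[\gamma_j\asymp\chi_jm\ell2^{-j}/q\asymp2^{(j-J)(d-2)/2},\]
and $\gamma_j=2^{(j-j_0)(d-1)}\gamma_{j_0}$ for $j<j_0$. Thus $\gamma_j\lesssim1$, and $q\sum_j\gamma_j\lesssim g$ because $J-j_0\lesssim\ln(2/\tau)$. By \eqref{eq:Bron}, \eqref{eq:chain} and $\rho'\ell^2\asymp q$,
\[\Psi(K)\le Cq-cq\sum_je_j^2+Cq\sum_j\gamma_j(4+e_j)\le C'q\Big(1+\sum_j\gamma_j+\sum_j\gamma_j^2\Big)\lesssim g.\qedhere\]
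\end{proof}

Suppose that \eqref{eq:good} holds and $\omega^\cV\ge\omega^\cC+C_3g$. Enclose a largest clique in a body of constant width $1$, and move the origin to a point of $(\ell/\sqrt d)\Z^d$ within distance $\ell$ of its Steiner point. There are $O(\ell^{-d}e^L)$ possible points. We obtain $K\in\mathcal K$ with $\eta(K^+)\ge\max\{m,\eta(B)\}+C_3g$. As $\tau=\theta$ or $A=B$,
\[\Phi(K)=\theta\eta(K^+)+(\tau-\theta)\big(\eta(K^+)-\eta(B)\big)\ge\theta m+C_3\tau g.\]
By Lemma~\ref{lem:chain} and \eqref{eq:L}, the probability that this happens at some lattice point is $O(\ell^{-d}e^{-(C_3-C)\tau g})$. Since $\tau\ge\ell^{d/2}$, we have $\tau g\gtrsim\ln(1/\ell)$ for every $d\ge2$. So the probability tends to zero for large $C_3$, which proves the upper bound.

\subsection{The lower bound for $\theta\le1$}

In the plane, the logarithm comes from improving the ball on many scales. The greedy construction below adapts the one that Otto, Palmieri and Wagner \cite{OPW}, following Ding and Wirth \cite{DW}, use for curves in a Brownian potential, where the same logarithm appears.

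\begin{lemma}\label{lem:improve}
There is $c>0$ such that, with $\PP_B$-probability at least $1-e^{-m^c}$, the set $\eta\cap2B$ contains a clique with at least $\eta(B)+2cg$ points.
\end{lemma}
\begin{proof}
We will choose a small constant $\zeta>0$ and then a small constant $\tau_0>0$. If $d\ge3$ or $\tau\ge\tau_0$, then $g\lesssim q$, and the claim follows from \eqref{eq:Xi} and Chernoff's bound. So let $d=2$ and $\tau<\tau_0$. Then $q=1/\ell$, $m=\ell^{-3}$ and $\tau\ge\ell$. Let $\nu$ be the intensity measure under $\PP_B$ and $\tilde\eta=\eta-\nu$. We use polar coordinates $(s,\varphi)$.

Put $l_j=8^{-j}$ and $\alpha_j=\zeta\ell l_j$. Let $j_1,\dots,j_2$ be the integers $j$ with $\ell\tau^{-1/4}\le l_j\le\ell\tau^{-1/2}$. Their number $J'$ is of order $\ln(1/\tau)$, and they satisfy $l_j\le\ell^{1/2}$. Fix a smooth function $\psi:\R\to[0,1]$ that is supported in $(0,1)$ and equals $1$ on $[\frac13,\frac23]$. Starting from $h_{j_1-1}=0$, define for $j=j_1,\dots,j_2$ and $0\le i<8^j$
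\begin{gather*}
Q_{j,i}=\Big\{(s,\varphi):\ \frac\varphi{l_j}-i\in[\tfrac13,\tfrac23],\ \ \frac{s-\frac12-h_{j-1}(\varphi)}{\alpha_j}\in[\tfrac13,\tfrac23]\Big\},\\
h_j(\varphi)=h_{j-1}(\varphi)+\alpha_j\sum_i\indi\{\tilde\eta(Q_{j,i})>0\}\,\psi(\varphi/l_j-i)\qquad(0\le\varphi\le\pi),
\end{gather*}
and extend $h_j$ by $h_j(\varphi+\pi)=-h_j(\varphi)$. Put
\[A_j=\{s\le\tfrac12+h_j(\varphi)\},\qquad T_j=\{|s-\tfrac12-h_j(\varphi)|\le\alpha_j/4\}.\]
Then $T_j\cup(A_j\triangle A_{j-1})\subset T_{j-1}$ and $Q_{j,i}\subset T_{j-1}\setminus T_j$. In particular, all the sets $Q_{j,i}$ are disjoint. Let $\mathcal F_j$ be generated by the counts in those of level at most $j$. Given $\mathcal F_j$, the process outside them is still Poisson with intensity $\nu$.

\emph{The gain on one scale.} By construction,
\[\tilde\eta(A_j)-\tilde\eta(A_{j-1})=\sum_i\tilde\eta(Q_{j,i})^++R_j,\]
where, given $\mathcal F_j$, the term $R_j$ is a difference of independent centred Poisson variables with variances $O(m\alpha_j)=O(\zeta l_jq^2)$. Given $\mathcal F_{j-1}$, the $1/l_j$ counts $\eta(Q_{j,i})$ are independent Poisson variables with means of order $\zeta l_j^2q^2\ge\zeta\tau^{-1/2}$. These means exceed $1$ if $\tau_0$ is small, so each summand is $\gtrsim\sqrt\zeta\,l_jq$ with probability bounded below. Apply Chernoff's bound to the sum and Bernstein's inequality to $R_j$. There is then a constant $c_1>0$, independent of $\zeta$, such that
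\begin{equation}\label{eq:gain}
\tilde\eta(A_j)-\tilde\eta(A_{j-1})\ge c_1\sqrt\zeta\,q
\end{equation}
except with probability $O(\exp(-c\ell^{-1/2}))$.

\emph{Restoring the diameter.} Let $h=h_{j_2}$. Summing over scales,
\[\|h\|_\infty\lesssim\ell^2\tau^{-1/2},\qquad\|h'\|_\infty\lesssim\zeta\ell J',\qquad\|h''\|_\infty\lesssim\tau^{1/4}.\]
For $i\le j$, integration by parts gives $|\int(h_i-h_{i-1})'(h_j-h_{j-1})'|\lesssim\alpha_il_i^{-2}\alpha_j=\zeta^2\ell^28^{i-j}$. Hence $\int h'^2\lesssim\zeta^2\ell^2J'$.

We claim that $K=\{s\le\frac12+h(\varphi)-10h'(\varphi)^2\}$ has diameter at most $1$. Take points $(s,\varphi)$ and $(s',\varphi'+\pi)$ in $K$ with $\vartheta=|\varphi-\varphi'|\le\pi$. For small $\tau_0$,
\[s+s'-1\le|h'(\varphi)|\vartheta-10h'(\varphi)^2+\tfrac12\|h''\|_\infty\vartheta^2\le0.03\,\vartheta^2.\]
We may assume $s+s'>1$, and then $s,s'=\frac12+o(1)$. The squared distance is
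\[(s+s')^2-4ss'\sin^2(\vartheta/2)\le1+0.07\vartheta^2-0.09\vartheta^2\le1.\]

\emph{The losses.} For small $\tau_0$ we have $10\|h'\|_\infty^2\le\zeta\ell^2\tau^{-1/4}/4\le\alpha_{j_2}/4$, so $A_{j_2}\setminus K\subset T_{j_2}$. Given $\mathcal F_{j_2}$, the count $\eta(A_{j_2}\setminus K)$ is therefore Poisson with mean $O(m\int h'^2)$. It is at most $C\zeta^2qJ'$ except with probability $e^{-cq}$. Moreover, $\int_0^{2\pi}h=0$ implies $|A_{j_2}|\ge v$. Hence
\[\nu(A_{j_2})-\nu(B)\ge-(\beta-1)\rho\,|B\setminus A_{j_2}|\ge-C\tau m\|h\|_\infty\ge-C'q.\]
Combining these bounds with \eqref{eq:gain} gives
\[\eta(K)-\eta(B)\ge(c_1\sqrt\zeta-C\zeta^2)\,qJ'-C'q,\]
where $C$ and $C'$ do not depend on $\zeta$. This is $\gtrsim g$ if first $\zeta$ and then $\tau_0$ is chosen small.
\end{proof}

Let $B'=(1+1/m)B$, and let $\mathcal E$ be the event that $\eta\cap2B$ has no clique with at least $\eta(B')+cg$ points. The count $\eta(B'\setminus B)$ is Poisson with bounded mean. So Lemma~\ref{lem:improve} shows that $\PP_B(\mathcal E)$ decays faster than every power of $m$. By \eqref{eq:tilt}, \eqref{eq:L} and Cauchy--Schwarz,
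\[\PP(\eta(B')\ge m,\ \mathcal E)\le e^{x-\theta m}\,\EE_B\big[e^{\theta\eta(B'\setminus B)};\mathcal E\big]\lesssim e^{-L}\,\PP_B(\mathcal E)^{1/2}.\]
Choose $O(m^de^L)$ points $z$ such that every translate of $B$ in $W_t$ lies in some $z+B'$. By the union bound, whp the translate of the last event occurs at none of them. On \eqref{eq:good}, one of these points satisfies $\eta(z+B')\ge\omega^\cC\ge m$ and $z+2B\subset W_t$. Thus $\omega^\cV\ge\omega^\cC+cg$ whp. This completes the proof of Theorem~\ref{thm:gap}.\hfill$\square$

\end{document}
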